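\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large \bf Chaotic region of the Yang-Mills-Higgs field system\\ in a homogeneous self-dual vacuum field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the two-mode SU(2) Yang-Mills-Higgs model in a homogeneous self-dual field, with the quartic self-interaction retained. On the Z axis and on the planes $x=\pm y$ we prove that chaotic orbits exist at all energies above an explicit bound, except possibly for a discrete set. The bound vanishes with the background field. In particular, a Higgs mass alone produces no threshold for chaos: the energies without a horseshoe form at most a sequence tending to zero.
\end{abstract}

\section*{Introduction}

Chaos in the spatially homogeneous Yang-Mills equations has been studied since 1981 \cite{MST,CS}. It was soon found numerically that a Higgs mass makes the motion look regular at low energy density \cite{MST2}. This is commonly described as an order-chaos transition at a critical energy. The usual analytic estimate of that energy uses the Toda criterion \cite{Toda,Sal}, which tests the sign of the Gaussian curvature of the potential. The criterion is known to be unreliable \cite{BBG}, and Salasnich has cautioned against taking the critical energy literally \cite{Sal}.

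The rigorous results known to us answer other questions. Obstructions to integrability have been obtained for massless and massive models \cite{Ziglin,JL}, but they do not give chaotic orbits at a prescribed energy. General results give horseshoes near the energy of a saddle-centre under suitable conditions \cite{dPS}, but only in a small unspecified interval. Near the Higgs vacuum the normal form is integrable to every order, so perturbation theory of finite order detects no chaos.

The homogeneous self-dual field has been proposed as a model of the confining vacuum \cite{Leut,EKN}. Kuvshinov and Piatrou \cite{KP1} added it to the Yang-Mills-Higgs model. They worked in the quadratic approximation and derived explicit bounds of the stable and unstable regions from the Toda criterion. In \cite{KP2} they kept the quartic term in a model without the Higgs field, and inferred an order-chaos transition from Poincar\'e sections and Lyapunov exponents.

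In this paper we keep the quartic term and prove the existence of chaos in an explicit region of parameters and energies. The region covers all energies above a bound $E_*$, apart from a discrete set, whatever the sign of the curvature found in \cite{KP1}. Without the background field $E_*=0$, so chaos occurs arbitrarily far below the Toda energy. We know of no earlier proof of this, even for zero background.

The proof rests on two properties of the model. Its Poincar\'e map is a composition of twist maps at every energy, and its action-minimizing loop orbit is unique and hyperbolic. The splitting of the separatrices of this orbit can then be continued analytically down from high energies, where an elementary estimate shows that it is not zero. We use Aubry-Mather theory \cite{Bangert,Mather,MF}. The link between zero entropy and invariant curves goes back to \cite{Angenent}. An alternative of the form ``all parameter values or only isolated ones'' was proved for invariant tori filled with periodic points in \cite{AMS}. Our symmetrization argument is related to those used for competing elliptic systems \cite{TW}.

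\section{The background field}

As in \cite{KP1}, the background is
$$
B^a_\mu=\tfrac12\,\delta^{a3}B_{\mu\nu}x_\nu ,\qquad B_{21}=-B_{12}=B,\quad B_{34}=-B_{43}=\pm B,
$$
with the other components equal to zero. The two signs give the self-dual and anti-self-dual fields. The Higgs triplet is fixed at its vacuum value $(0,0,\upsilon)$. The dynamical variables are the homogeneous components $A^1_1=q_1$ and $A^2_2=q_2$ of the gauge field.

\section{Potential of the model}

Adding the Yang-Mills self-interaction to the potential of \cite{KP1} gives
\begin{equation}\label{V}
V=B^2+\tfrac12C_1q_1^2+\tfrac12C_2q_2^2+gBq_1q_2+\tfrac12g^2q_1^2q_2^2 ,
\end{equation}
$$
C_1=g^2\left[\upsilon^2+\tfrac14B^2(x^2+z^2-t_0^2)\right],\qquad
C_2=g^2\left[\upsilon^2+\tfrac14B^2(y^2+z^2-t_0^2)\right],
$$
where $g>0$. Following \cite{KP1}, we treat the coordinates $x,y,z,t_0$ of the point as parameters. The evolution time is denoted by $t$, and the energy density is ${\cal E}=\frac12(\dot q_1^2+\dot q_2^2)+V$. All our statements concern this mechanical model. The last term of (\ref{V}) is essential: without it the equations are linear and cannot be chaotic.

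On the Z axis, and more generally for $x^2=y^2$, we have $C_1=C_2=C$. We assume $C>0$, which is the range where the energy levels are compact. Changing the sign of $q_2$ if necessary, we may take $\beta=gB\ge0$. Put
$$
X=gq_1,\quad Y=gq_2,\quad u=\frac{X+Y}{\sqrt2},\quad w=\frac{X-Y}{\sqrt2},\quad \kappa=XY=\frac{u^2-w^2}{2},
$$
and $a=C+\beta$, $b=C-\beta$. The energy $E=g^2({\cal E}-B^2)$ is the value of
$$
H=\tfrac12\left(\dot u^2+\dot w^2+au^2+bw^2+\kappa^2\right),
$$
and the equations of motion are
\begin{equation}\label{eom}
\ddot u=-(a+\kappa)u,\qquad \ddot w=-(b-\kappa)w .
\end{equation}
Levels with $E>0$ are compact and regular. For $C>0$, the regions called stable and unstable in \cite{KP1} are $C>\beta$ and $C<\beta$. The model of \cite{KP2} has the same form when $x^2=y^2$.

\section{Stability of the model}

We call an energy level \emph{chaotic} if it contains a horseshoe. This is a compact hyperbolic invariant set on which an iterate of a Poincar\'e map is conjugate to the shift on two symbols. Such a level has positive topological entropy and infinitely many unstable periodic orbits.

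Subsection \ref{bound} describes the chaotic region for $x^2=y^2$. The proof occupies Subsections \ref{twist}--\ref{high}. Other points are discussed in Subsection \ref{point}.

\subsection{Bound of the chaotic region along the Z axis}\label{bound}

For $\ell>0$ and $k\in L^2(0,\ell)$, let $\lambda_1(\ell,k)$ and $\lambda_2(\ell,k)$ be the lowest eigenvalues of
\begin{align*}
-\ddot\xi-(a+k)\xi&=\lambda_1\xi, & \dot\xi(0)&=\xi(\ell)=0,\\
-\ddot\eta-(b-k)\eta&=\lambda_2\eta, & \eta(0)&=\dot\eta(\ell)=0 .
\end{align*}
For $E>0$, system (\ref{eom}) has two normal modes. We evaluate the eigenvalues on a quarter period $[0,\ell]$ of each mode, with $k=\kappa$.

The \emph{$u$-mode} has $w\equiv0$, and $u$ decreases from its maximum to zero. The function $-\dot u$ is a ground state of $-d^2/dt^2-a-\frac32u^2$, with eigenvalue zero and the boundary conditions of $\lambda_2$. Since $b-\frac12u^2<a+\frac32u^2$ for $u\ne0$, we have $\lambda_2>0$ on the $u$-mode.

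The \emph{$w$-mode} has $u\equiv0$ and $w=\sqrt A\sin\psi$, $0\le\psi\le\pi/2$. Here
$$
E=\tfrac12bA+\tfrac18A^2,\qquad A>\max(0,-4b),\qquad \dot\psi=\omega=\sqrt{b+\tfrac14A(1+\sin^2\psi)} .
$$
On this mode $\lambda_1>0$ exactly when the form
\begin{equation}\label{form}
\int_0^{\pi/2}\left[\omega\,\xi'(\psi)^2+\frac{\frac12A\sin^2\psi-a}{\omega}\,\xi^2\right]d\psi,\qquad \xi(\pi/2)=0,
\end{equation}
is positive definite. The form increases with $A$. Indeed $\omega$ increases, and with $c=\sin^2\psi$ the derivative of the second coefficient is
$$
\omega^{-3}\left[\tfrac12bc+\tfrac1{16}Ac(1+c)+\tfrac18a(1+c)\right].
$$
This is clearly positive if $b\ge0$. If $b<0$, then $A>4|b|$ and $a>|b|$, so the bracket exceeds $|b|(1-c+2c^2)/8>0$.

Let $E_*$ be the infimum of the energies $E>0$ for which (\ref{form}) is positive definite. Then $\lambda_1>0$ on the $w$-mode for all $E>E_*$. The function $\xi=\cos\psi$ obeys the boundary conditions and satisfies
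$$
-\ddot\xi-\left(a-\tfrac12w^2\right)\xi=\left(\tfrac14A-2\beta+w^2\right)\xi .
$$
Multiplying by the ground state and integrating, we find $\lambda_1>0$ whenever $A\ge8\beta$. Hence
\begin{equation}\label{Estar}
0\le E_*\le4\beta(C+\beta).
\end{equation}

\begin{theorem}
Let $C>0$ and $\beta\ge0$. There is a bounded set $Z\subset(E_*,\infty)$, with no accumulation point except possibly $E_*$, such that every level with $E>E_*$ and $E\notin Z$ is chaotic.
\end{theorem}

In the original variables, the model is therefore chaotic for all but a discrete set of energy densities satisfying
$$
{\cal E}>5B^2+g|B|\left[4\upsilon^2+B^2(x^2+z^2-t_0^2)\right].
$$
For $B=0$ the theorem covers all $E>0$, except for at most a sequence tending to zero. The Toda criterion places the onset of chaos in that case at $E=\frac32C^2$ \cite{Sal}.

\subsection{Reduction to twist maps}\label{twist}

Fix a compact interval of energies in $(E_*,\infty)$. Choose $\Omega>0$ so that $\Omega^2>a+|\kappa|$ on these levels, and set
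\begin{align*}
u&=\sqrt{2I_1/\Omega}\,\cos\theta_1, & \dot u&=-\sqrt{2\Omega I_1}\,\sin\theta_1,\\
w&=\sqrt{2I_2/\Omega}\,\cos\theta_2, & \dot w&=-\sqrt{2\Omega I_2}\,\sin\theta_2 .
\end{align*}
In these canonical variables
$$
H=\alpha_1I_1+\alpha_2I_2+\tfrac12\kappa^2,\qquad \kappa=(I_1\cos^2\theta_1-I_2\cos^2\theta_2)/\Omega,
$$
where $\alpha_1=\Omega\sin^2\theta_1+(a/\Omega)\cos^2\theta_1$ and $\alpha_2=\Omega\sin^2\theta_2+(b/\Omega)\cos^2\theta_2$. Thus $H$ is \emph{convex} in $(I_1,I_2)$. The angles obey
\begin{equation}\label{angles}
\dot\theta_1=\Omega\sin^2\theta_1+\frac{a+\kappa}{\Omega}\cos^2\theta_1,\qquad
\dot\theta_2=\Omega\sin^2\theta_2+\frac{b-\kappa}{\Omega}\cos^2\theta_2 .
\end{equation}
In particular, $\theta_j$ crosses the values $\pi/2+n\pi$ only upwards.

Put $s=\theta_1+\theta_2$, $\phi=\theta_1-\theta_2$, $I_1=N+P$ and $I_2=N-P$. By (\ref{angles}) and the choice of $\Omega$,
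$$
\partial H/\partial N=\dot s\ge 2C/\Omega>0 ,
$$
so $s$ can serve as time.

For fixed angles, convexity shows that each ray of the quadrant $I_1,I_2\ge0$ meets $H=E$ exactly once. The resulting arc is a graph $N=-K(s,\phi,P)$ over an interval $P_-(s,\phi)\le P\le P_+(s,\phi)$. Along it $P$ increases with the ratio $I_1/I_2$. The motion is governed by
$$
d\phi/ds=K_P,\qquad dP/ds=-K_\phi
$$
on the annulus $P_-\le P\le P_+$. The lower and upper boundaries are invariant and correspond to the $w$-mode and the $u$-mode. The function $K$ is analytic. It is invariant under the translations $\theta\mapsto\theta+\pi n$ and the reflections $\theta\mapsto\pi n-\theta$, $n\in\mathbb Z^2$. The reflections reverse time.

Differentiating $H=E$ twice along the arc gives
$$
K_{PP}=(d\kappa/dP)^2/\dot s\ \ge0 .
$$
Suppose that $\cos\theta_1$ and $\cos\theta_2$ are not both zero. Then $d\kappa/dP=0$ would require the arc to be tangent to the vector $(\cos^2\theta_2,\cos^2\theta_1)$. This is impossible, because the derivative of $H$ along that vector is
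$$
\Omega\left(\sin^2\theta_1\cos^2\theta_2+\cos^2\theta_1\sin^2\theta_2\right)+\frac{2C}{\Omega}\cos^2\theta_1\cos^2\theta_2>0 .
$$
Hence $K_{PP}>0$ whenever $s\notin\pi\mathbb Z$.

We extend $K$ smoothly to all real $P$, keeping this convexity and the symmetries. First replace $K_{PP}$ by $\chi K_{PP}+1-\chi$, where $\chi$ is a symmetric cutoff equal to one near the annulus, and integrate twice from $P=0$. Then cut the result off at large $|P|$, and add a large convex function of $P$ that vanishes near the annulus and is quadratic at infinity. This can be done smoothly in $E$.

Consider a solution of the linearized equations that starts with $\delta\phi=0$ and $\delta P>0$. It keeps $\delta P>0$ for a uniform time. The equation $d\,\delta\phi/ds=K_{P\phi}\delta\phi+K_{PP}\delta P$ then gives $\delta\phi>0$. So the flow over any short interval of $s$ is an exact area-preserving positive twist map. The period map $F$, from $s=0$ to $s=2\pi$, is a finite composition of such maps.

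An orbit is \emph{minimal} if each of its segments has the least action $\int(P\,d\phi-K\,ds)$ among broken orbits with the same endpoints. We use the following standard facts about finite compositions of twist maps \cite{Bangert,Mather,MF}.
\begin{itemize}
\item[(M1)] Minimal orbits with $\phi(s+2\pi)=\phi(s)$ exist. We call them \emph{minimal loops}. They are exactly the orbits of this type with the least action per period. The graphs $\phi(s)$ of two different minimal loops do not meet.
\item[(M2)] Along a minimal orbit, the component $\delta\phi$ of a nonzero solution of the linearized equations has at most one zero.
\item[(M3)] Two neighbouring minimal loops are joined, in each direction, by a heteroclinic orbit whose graph lies between theirs.
\item[(M4)] An invariant Jordan curve going around the cylinder is a Lipschitz graph over $\phi$ (Birkhoff's theorem), and all orbits on it are minimal. The Lipschitz constant depends only on bounds for the twist and the derivatives of the factors.
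\end{itemize}

\subsection{The loop orbit}\label{loop}

For a continuous $2\ell$-periodic function $\kappa$, let $\kappa^*$ be the non-increasing function on $[0,\ell]$ such that $\kappa^*(|t|)$ is equimeasurable with $\kappa$ over a period. Let $\xi$ vanish at the ends of an interval $J$ of length at most $2\ell$. Extend it by zero to a period, and let $\xi^*$ be the same rearrangement of $|\xi|$. The P\'olya-Szeg\H{o} and Hardy-Littlewood inequalities \cite{LL} give
\begin{equation}\label{re1}
\int_J\left[\dot\xi^2-(a+\kappa)\xi^2\right]\ge2\int_0^\ell\left[(\dot\xi^*)^2-(a+\kappa^*)(\xi^*)^2\right]\ge\lambda_1(\ell,\kappa^*)\int_J\xi^2 .
\end{equation}
Using $\xi^*(\ell-t)$ instead, we get
\begin{equation}\label{re2}
\int_J\left[\dot\xi^2-(b-\kappa)\xi^2\right]\ge\lambda_2(\ell,\kappa^*)\int_J\xi^2 .
\end{equation}

On the $w$-mode $\lambda_1>0$. By (\ref{re1}), the zeros of any solution of $\ddot\xi+(a+\kappa)\xi=0$ are more than $2\ell$ apart, and by compactness this holds with a uniform margin. The zeros of $w$ are exactly $2\ell$ apart. So $\phi$ has a negative rotation number on the lower boundary of the annulus. In the same way, (\ref{re2}) gives a positive rotation number on the upper boundary. By the twist property, orbits above the annulus rotate at least as fast as the upper boundary, and orbits below it at most as fast as the lower one. Therefore all minimal loops lie inside the annulus and are solutions of (\ref{eom}).

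Consider the auxiliary problem
\begin{equation}\label{aux}
S(\ell,k)=\int_0^\ell\left(E+\tfrac12k^2\right)dt\to\min,\qquad \lambda_1(\ell,k)\le0,\quad\lambda_2(\ell,k)\le0 .
\end{equation}

\begin{lemma}\label{L1}
Problem (\ref{aux}) has a minimizer. Every minimizer has $\lambda_1=\lambda_2=0$ and $k=\frac12(u^2-w^2)$, where $u,w\ge0$ are nonzero ground states for $\lambda_1,\lambda_2$. They solve (\ref{eom}) with energy $E$, and $S=\int_0^\ell(\dot u^2+\dot w^2)\,dt$.
\end{lemma}

\begin{proof}
Admissible pairs exist: take $k$ large and positive on the first half of the interval, and large and negative on the second. Along a minimizing sequence $\ell$ and $\|k\|_2$ are bounded. Also $\ell$ stays away from zero, since otherwise $\lambda_1\to+\infty$. After rescaling the interval to $[0,1]$, the eigenvalues are weakly continuous in $k$. So a minimizer exists.

The eigenvalues are simple, hence smooth in $(\ell,k)$. Their gradients in $k$ are $-\xi^2$ and $\eta^2$, where $\xi,\eta$ are the normalized ground states. These gradients are linearly independent, because $\xi(0)\ne0=\eta(0)$. The multiplier rule gives
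$$
k=\mu_1\xi^2-\mu_2\eta^2,\qquad \mu_j\ge0,\qquad \mu_j\lambda_j=0 .
$$
Then $u=\sqrt{2\mu_1}\,\xi$ and $w=\sqrt{2\mu_2}\,\eta$ solve (\ref{eom}) with $\kappa=k$.

Now vary $\ell$, keeping the rescaled $k$ fixed. We have $\ell\,\partial_\ell S=S$, $\ell\,\partial_\ell\lambda_1=-2\int\dot\xi^2$ and $\ell\,\partial_\ell\lambda_2=-2\int\dot\eta^2$. Hence $S=\int(\dot u^2+\dot w^2)$. Integrating (\ref{eom}) by parts gives $\int(\dot u^2+\dot w^2)=\int(au^2+bw^2+2\kappa^2)$, that is,
\begin{equation}\label{virial}
\int\left(\dot u^2+\dot w^2\right)dt=\int\left(H+\tfrac12\kappa^2\right)dt .
\end{equation}
Therefore $H=E$. If $u\equiv0$, the solution is a quarter of the $w$-mode, where $\lambda_1>0$. If $w\equiv0$, it is a quarter of the $u$-mode, where $\lambda_2>0$. Both cases violate the constraints. So $\mu_1,\mu_2>0$ and $\lambda_1=\lambda_2=0$.
\end{proof}

The solution of Lemma \ref{L1} satisfies
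\begin{equation}\label{bc}
\dot u(0)=w(0)=0,\qquad u(\ell)=\dot w(\ell)=0 .
\end{equation}
It extends by reflection to a periodic solution in which each $\theta_j$ gains $\pi/2$ in every quarter period. This is a $2\pi$-periodic orbit of $K$. Its action per period is $\int_0^{2\ell}(\dot u^2+\dot w^2)\,dt=2S_{\min}$. Denote its translates by $\gamma_j$, $j\in\mathbb Z$, where $\gamma_j$ passes over the points
$$
(s,\phi)=(\pi/2+n\pi,\ \pi/2+j\pi),\qquad n\in\mathbb Z .
$$
We call these the \emph{symmetric points}. Over them either $\dot u=w=0$ or $u=\dot w=0$.

\begin{lemma}\label{L2}
The $\gamma_j$ are the only minimal loops. On the quarter period (\ref{bc}) they satisfy $\dot u\le0\le\dot w$.
\end{lemma}

\begin{proof}
Take any minimal loop $(u,w)$, and let $2\ell$ be the time in which $s$ gains $2\pi$. Both $u$ and $w$ change sign over this time, and each has one zero in it. By (\ref{re1}) and (\ref{re2}), the pair $(\ell,\kappa^*)$ is admissible in (\ref{aux}). Identity (\ref{virial}) also holds over the time $2\ell$, so the action of the loop is $2S(\ell,\kappa^*)\ge2S_{\min}$. By (M1) it is at most $2S_{\min}$.

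Thus $(\ell,\kappa^*)$ is a minimizer, and the symmetric orbit built from it is a minimal loop. Moreover $\lambda_1=\lambda_2=0$, so equality holds throughout (\ref{re1}) for $\xi=u$ and throughout (\ref{re2}) for $\xi=w$. In particular the monotone functions $u^*(t)$ and $w^*(\ell-t)$ are the ground states. This proves the asserted monotonicity for that symmetric orbit.

Equality in the Hardy-Littlewood inequality means that the superlevel sets of the two functions are nested up to null sets. By continuity, for all $t,t'$,
$$
[u^2(t)-u^2(t')][\kappa(t)-\kappa(t')]\ge0,\qquad [w^2(t)-w^2(t')][\kappa(t)-\kappa(t')]\le0 .
$$
Let $t'$ be a zero of $u$. The first inequality shows that $\kappa$ has its minimum at $t'$. The function $\kappa$ is analytic, and it is not constant because $\kappa^*(0)>0>\kappa^*(\ell)$. So $\kappa(t)>\kappa(t')$ for all $t$ outside a discrete set. The second inequality now shows that $w^2$ has its maximum at $t'$, and hence $\dot w(t')=0$.

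Every minimal loop therefore passes over a symmetric point. So does a translate of the symmetric orbit of any minimizer of (\ref{aux}). By (M1) the two coincide.
\end{proof}

\begin{lemma}\label{L3}
The orbits $\gamma_j$ are hyperbolic, with positive multipliers. Their stable and unstable directions have $\delta\phi\ne0$.
\end{lemma}

\begin{proof}
Negative or non-real multipliers would give a solution $\delta\phi$ with infinitely many zeros, contrary to (M2). For the same reason, $\delta\phi$ cannot vanish on an eigensolution. It remains to exclude the multiplier $1$.

Suppose there is a nonzero periodic solution $(\delta\phi,\delta P)$. It is unique up to a factor, since otherwise some combination would have a zero of $\delta\phi$. Reflection about a symmetric point $s=s_0$ sends it to the periodic solution $(-\delta\phi,\delta P)(2s_0-s)$. Hence $\delta P(s_0)=0$. At a symmetric point $K_\phi=0$ and $\dot I_1=\dot I_2=0$. So the corresponding variation $(\xi,\eta)$ of $(u,w)$ has $\delta I_1=\delta I_2=0$ at both ends of the quarter period. By (\ref{bc}) this means
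$$
\xi(0)=\dot\eta(0)=0,\qquad \dot\xi(\ell)=\eta(\ell)=0 .
$$
The variation is not a multiple of $(\dot u,\dot w)$, because $\delta\phi\neq0$.

Both $(\xi,\eta)$ and $(\dot u,\dot w)$ solve
$$
\ddot\xi+(a+\kappa+u^2)\xi=uw\,\eta,\qquad \ddot\eta+(b-\kappa+w^2)\eta=uw\,\xi .
$$
By Lemma \ref{L2}, $-\dot u$ and $\dot w$ are non-negative supersolutions of the two operators on the left. The strong maximum principle and Hopf's lemma show that they are positive on $(0,\ell)$, and that their zeros at $0$ and at $\ell$ respectively are simple. They are nonzero at the opposite ends. Therefore $f=\xi/\dot u$ and $h=\eta/\dot w$ are smooth on $[0,\ell]$. With $m=-uw\dot u\dot w$, which is positive on $(0,\ell)$, they satisfy
$$
\frac{d}{dt}(\dot u^2\dot f)=m(f-h),\qquad \frac{d}{dt}(\dot w^2\dot h)=m(h-f).
$$
The quantities $\dot u^2\dot f=\dot u\dot\xi-\ddot u\xi$ and $\dot w^2\dot h=\dot w\dot\eta-\ddot w\eta$ vanish at both ends. Multiplying by $f$ and $h$ and integrating, we obtain
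$$
\int_0^\ell\left[\dot u^2\dot f^2+\dot w^2\dot h^2+m(f-h)^2\right]dt=0 .
$$
So $f$ and $h$ are the same constant, which is a contradiction.
\end{proof}

Limits of minimal loops are minimal, so by uniqueness $\gamma_j$ depends continuously on $E$. By hyperbolicity, $\gamma_j$ and its local stable and unstable manifolds depend analytically on $E$.

\subsection{Splitting of the separatrices}\label{split}

Let $z_j$ be the fixed point of $F$ lying on $\gamma_j$, with $\phi$ regarded as a real variable. Let $W^u$ be the unstable branch that leaves $z_{-1}$ towards larger $\phi$. Let $W^s$ be the stable branch that reaches $z_0$ from smaller $\phi$. Define
$$
Z=\{E>E_*:\ W^u=W^s\}.
$$
This set does not depend on $\Omega$. Indeed, a change of $\Omega$ acts on the $\theta$-plane by a homeomorphism fixing the symmetric points, so it selects the same branches.

\begin{lemma}\label{L4}
If $E>E_*$ and $E\notin Z$, the level is chaotic.
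\end{lemma}

\begin{proof}
The reflection $R(\phi,P)=(-\phi,P)$ satisfies $RFR=F^{-1}$ and $Rz_{-1}=z_0$. Hence $RW^u=W^s$. By (M3), $W^u$ has points on both sides of the line $\phi=0$. As an analytic curve, it passes from one side to the other at some point.

Near that point $W^u$ is either a graph $\phi=f(P)$ with $f$ changing sign, or a graph $P=p(\phi)$. In the first case $W^s$ is $\phi=-f(P)$, and the branches cross. In the second case $W^s$ is $P=p(-\phi)$. The odd analytic function $p(\phi)-p(-\phi)$ either changes sign or vanishes identically. So the branches cross topologically or share an arc.

Suppose they share an arc, and continue it as far as possible. By analyticity, the continuation can stop only at an end of one of the branches. If this happened at an interior point of the other branch, the first branch would converge to that point. The point would then be fixed by $F$, and a branch contains no fixed points. Hence $W^u=W^s$, contrary to $E\notin Z$.

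So the unstable manifold of $z_{-1}$ crosses the stable manifold of $z_0$. By translation symmetry, the unstable manifold of $z_0$ crosses the stable manifold of $z_1$. On the cylinder $z_1=z_{-1}$, so these crossings form a cycle. By the inclination lemma, the cycle gives a homoclinic crossing.

A topological crossing of the stable and unstable manifolds of a hyperbolic point implies positive topological entropy \cite{BW}. For a smooth surface diffeomorphism, positive entropy implies a horseshoe \cite{Katok}. Both results are applied inside the invariant annulus. The part $I_1I_2>0$ of the energy level is a double cover of the suspension of the open annulus, so the horseshoe lifts to the level.
\end{proof}

If $E\in Z$, the connection and its translates form an invariant Jordan curve around the cylinder. By (M4) it is a Lipschitz graph $\Gamma_E$. It passes through all the $z_j$, and $F$ moves its other points to the right.

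\begin{lemma}\label{L5}
Either $Z=(E_*,\infty)$, or $Z$ has no accumulation point in $(E_*,\infty)$.
\end{lemma}

\begin{proof}
Let $E_n\in Z$, $E_n\ne E$ and $E_n\to E>E_*$. We show that $Z$ contains a neighbourhood of $E$.

The graphs $\Gamma_{E_n}$ are uniformly Lipschitz. A subsequence converges to an invariant graph $\Gamma$ through all the $z_j$, on which no point moves to the left. By (M4) and Lemma \ref{L2}, the $z_j$ are its only fixed points. So the arc of $\Gamma$ between $z_{-1}$ and $z_0$ consists of orbits going from $z_{-1}$ to $z_0$. Near its ends the arc coincides with the local branches. By invariance it equals both $W^u$ and $W^s$, so $E\in Z$.

By Lemma \ref{L3}, for $E'$ near $E$ the local manifolds of $z_{-1}$ and $z_0$ are graphs $P=p^u(\phi,E')$ and $P=p^s(\phi,E')$, analytic in both variables. Take a short interval $J$ just to the right of $z_{-1}$. Choose $r$ so that, at energy $E$, the map $F^r$ carries the part of $W^u$ over $J$ into the domain of $p^s$. For $\phi\in J$ put
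$$
(\hat\phi,\hat P)=F^r\left(\phi,p^u(\phi,E')\right),\qquad \Delta(\phi,E')=\hat P-p^s(\hat\phi,E') .
$$
The function $\Delta$ is analytic. It vanishes at $E'=E_n$ for large $n$, because the invariant graph $\Gamma_{E_n}$ contains both local branches. Hence $\Delta\equiv0$. The branches therefore share an arc for all $E'$ near $E$, and they coincide as in Lemma \ref{L4}.

The accumulation points of $Z$ thus form an open and closed subset of $(E_*,\infty)$.
\end{proof}

\subsection{High energies}\label{high}

It remains to show that $Z$ is bounded. For $E\in Z$, the curve $\Gamma_E$ sweeps out an invariant surface containing all the $\gamma_j$. By (M4), applied at each $s$, this surface is a graph over the $\theta$-plane. No orbit can pass from one side of it to the other. Since $P$ increases with $I_1/I_2$, we obtain the following property.
\begin{itemize}
\item[$(*)$] Let $E\in Z$. At the points where the $\theta$-projection of an orbit meets the projections of the $\gamma_j$, the ratio $I_1/I_2$ of the orbit cannot be once larger and once smaller than that of $\gamma_j$.
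\end{itemize}
The projections meet when the values of $\dot u/u$ and $\dot w/w$ agree, so $(*)$ does not depend on $\Omega$.

The scaling $(u,w)(t)\mapsto\varepsilon\,(u,w)(\varepsilon t)$ multiplies $E$ by $\varepsilon^4$ and $a,b$ by $\varepsilon^2$. The limit of high energy is therefore the massless system $a=b=0$,
\begin{equation}\label{YM}
\ddot X=-XY^2,\qquad \ddot Y=-X^2Y .
\end{equation}
We construct an orbit of this system that violates $(*)$.

\begin{lemma}\label{L6}
System (\ref{YM}) has an orbit that goes from $u=\dot w=0$ to $\dot u=w=0$, with $0<\kappa^2<2E/19$ at both ends.
\end{lemma}

\begin{proof}
Take the initial data $X=-Y=\rho\in[0,1]$ and $\dot X=\dot Y=3$. Let $t_X$ be the first zero of $\dot X$. Let $t_Y$ be the first time at which $Y$ passes from positive to negative values. At least one of them is finite, since $Y$ oscillates if $X$ keeps increasing. The zeros of $Y$ are simple, and $\dot X$ decreases strictly while $X>0$. So the conditions $t_X<t_Y$ and $t_Y<t_X$ are both open in $\rho$.

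For $\rho=0$ we have $X\equiv Y$, and $t_X<t_Y$. We show below that $t_Y<t_X$ for $\rho=1$. It follows that $t_X=t_Y$ for some $\rho\in(0,1)$. For this orbit $X$ is even and $Y$ is odd about $t_Y$. At time $2t_Y$ it has $X=Y=\rho$ and $\dot Y=-\dot X=3$, that is, $\dot u=w=0$. At both ends $\kappa^2/2E=\rho^4/(18+\rho^4)<1/19$, as required.

Now let $\rho=1$, so that $\dot X^2+\dot Y^2+X^2Y^2=19$. We follow the orbit in three stages.

\emph{Up to the first zero $t_1$ of $Y$.} Here $\dot Y\ge3$, so $t_1\le1/3$ and $|Y|\le1-3t$. Also $X\le1+3t$. Hence
$$
\dot X\ge3-\int_0^{1/3}(1+3t)(1-3t)^2dt=3-\frac5{36}>2.86 .
$$
Conservation of energy gives $\dot Y<3.29$. In particular $\dot X>0.86\,\dot Y$.

\emph{From $t_1$ to the first maximum $t_2$ of $Y$.} As long as $\dot X>0.86\,\dot Y$, we have $X\ge1.86+0.86\,Y$. Then
$$
10.83>\dot Y(t_1)^2\ge2\int_0^Y(1.86+0.86\,\sigma)^2\sigma\,d\sigma=3.4596\,Y^2+2.1328\,Y^3+0.3698\,Y^4 .
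$$
The right side exceeds $10.9$ at $Y=1.27$. So $Y<1.27$ and $Y/X<0.431$. For any constant $c$,
$$
\frac{d}{dt}(\dot X-c\dot Y)=XY(cX-Y).
$$
With $c=0.86$ this shows that the assumed inequality persists up to $t_2$, which is finite because $X\ge1.86$. With $c=0.431$ it shows that $v=\dot X(t_2)$ satisfies
$$
3\ge v\ge2.86-0.431\cdot3.29>1.44 .
$$

\emph{After $t_2$.} While $\dot X\ge0$ and $Y\ge0$, we have $X^2\ge X(t_2)^2>(19-v^2)/1.27^2$ and
$$
|\ddot X|=\frac{XY}{X^2}\,|\ddot Y|\le\frac{\sqrt{19-\dot Y^2}}{X(t_2)^2}\,|\ddot Y| .
$$
During this stage $\dot Y$ decreases from zero. The total loss of $\dot X$ is therefore at most
$$
\frac{1.27^2}{19-v^2}\int_0^{\sqrt{19}}\sqrt{19-p^2}\,dp=\frac{19\pi}{4}\,\frac{1.27^2}{19-v^2}<\frac{24.1}{19-v^2}.
$$
The concave function $v(19-v^2)$ exceeds $24.3$ at both ends of $[1.44,3]$. So the loss is less than $v$, and $t_Y<t_X$.
\end{proof}

\begin{lemma}\label{L7}
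Let a solution of (\ref{YM}) with $2E=1$ satisfy (\ref{bc}), with $u(0)>0$, $w(\ell)>0$ and $\dot u\le0\le\dot w$ on $[0,\ell]$. Then $\kappa^2>1/10$ at both ends.
\end{lemma}

\begin{proof}
Exchanging $u$ and $w$ and reversing time interchanges the two ends, so it suffices to treat $t=0$. Put $u_0=u(0)$ and $\kappa_0=u_0^2/2$, and suppose $\kappa_0^2\le1/10$. Let $t_*$ be the first time at which $u=w$, and call their common value $r$.

On $[0,t_*]$ we have $0\le\kappa\le\kappa_0$ and $\dot w\ge\dot w(0)=\sqrt{1-\kappa_0^2}$. Hence $t_*^2\le u_0^2/(1-\kappa_0^2)$ and
$$
u_0-r\le\tfrac12\kappa_0u_0t_*^2\le u_0\,\frac{\kappa_0^2}{1-\kappa_0^2}\le\frac{u_0}{9}.
$$
On the other hand, $d(\dot u^2)/dt=(u^2-w^2)u|\dot u|$. Integrating over $[t_*,\ell]$, where $w\ge r$, and over $[0,t_*]$ gives
$$
\frac{r^4}{4}=\int_0^r(r^2-u^2)u\,du\ \le\ \dot u(t_*)^2\ \le\ \int_r^{u_0}u^3du=\frac{u_0^4-r^4}{4}.
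$$
So $(r/u_0)^4\le1/2$. This contradicts $r/u_0\ge8/9$.
\end{proof}

\begin{lemma}\label{L8}
The set $Z$ is bounded.
\end{lemma}

\begin{proof}
Suppose not. Rescaling to $2E=1$, we get systems with $a_n,b_n\to0$ that satisfy $(*)$. In this proof we define the variables $I,\theta$ with $\Omega=1$.

A fixed pair $(\ell,k)$ is admissible in (\ref{aux}) for all large $n$. Since $\ell_n\le2S_{\min}$, the quarter periods $\ell_n$ of the loops are bounded. Their initial data are bounded too. So along a subsequence the loops converge to a solution of (\ref{YM}) satisfying (\ref{bc}), with $\dot u\le0\le\dot w$. The limit $\ell$ is positive, since otherwise (\ref{bc}) would force zero energy.

The limit has $u(0)>0$. Otherwise $u\equiv0$, and $u_n/u_n(0)$ would converge to a solution of $\ddot\xi=\frac12w^2\xi$ with $\xi(0)=1$, $\dot\xi(0)=0$ and $\xi(\ell)=0$. No such solution exists. In the same way $w(\ell)>0$. By Lemma \ref{L7}, the limit loop has $\kappa^2>1/10$ over the symmetric points.

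Rescale the orbit of Lemma \ref{L6} to $2E=1$. Approximate it by the orbit of the $n$-th system that starts with the same $w$, with $u=\dot w=0$, and with $\dot u>0$ fixed by the energy. This orbit starts over a symmetric point. There
$$
I_1/I_2=\dot u^2/w^2=w^{-2}-b_n-w^2/4 ,
$$
which decreases with $w^2$. For large $n$ the orbit has a smaller $w^2$ than the loop, so its ratio is \emph{larger}.

The orbit of Lemma \ref{L6} ends over a symmetric point with $\dot u=w=0$. At such a point the massless system has
$$
(\dot\theta_1,\dot\theta_2)=(\kappa,1),\qquad I_1/I_2=2\kappa/(1-\kappa^2).
$$
The orbit has $\kappa^2<1/19$ there, while the limit loop has $\kappa^2>1/10$. So their projections cross transversally, and the orbit has the smaller ratio. Both facts persist. For large $n$, the projection of the approximating orbit meets that of the loop at a nearby point, where its ratio is \emph{smaller}. This contradicts $(*)$.
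\end{proof}

By Lemmas \ref{L5} and \ref{L8}, the set $Z$ is bounded and has no accumulation point in $(E_*,\infty)$. Together with Lemma \ref{L4}, this proves the theorem.

\subsection{Stability of the model at other points}\label{point}

At a general point $C_1-C_2=\frac14g^2B^2(x^2-y^2)$. Horseshoes persist under small perturbations. So for each chaotic triple $(C,\beta,E)$ given by the theorem there is $\epsilon>0$ such that the potential (\ref{V}) is chaotic at this energy whenever $|C_1-C|<\epsilon$ and $|C_2-C|<\epsilon$. In the space of parameters, coordinates and energy, the chaotic region thus contains an open neighbourhood of the set described in Subsection \ref{bound}. The global argument uses the symmetry $u\to-u$, which is lost when $C_1\ne C_2$, and we have no estimate of $\epsilon$.

\section*{Conclusions}

We have proved that the Yang-Mills-Higgs model in a homogeneous self-dual field, at points with $x^2=y^2$ and $C>0$, is chaotic at all energies above $E_*$ outside a discrete bounded set. The bound $E_*$ is determined by the form (\ref{form}) and does not exceed $4|gB|(C+|gB|)$. The result holds on both sides of the surface $C=|gB|$, so that surface does not separate regular from chaotic dynamics of the full potential. For $B=0$ there is no positive energy below which chaos is absent.

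The theorem gives chaotic orbits but does not estimate the volume they occupy. It is consistent with the mostly regular Poincar\'e sections seen at low energy, and it shows that for $B=0$ the observed transition is not the onset of chaos. We have not decided whether $Z$ is empty, what happens for $E\le E_*$ when $B\ne0$, or what happens far from the planes $x=\pm y$.

\begin{thebibliography}{99}
\bibitem{MST} S.G. Matinyan, G.K. Savvidy, N.G. Ter-Arutyunyan-Savvidy, Sov. Phys. JETP {\bf 53} (1981) 421.
\bibitem{CS} B.V. Chirikov, D.L. Shepelyansky, JETP Lett. {\bf 34} (1981) 163.
\bibitem{MST2} S.G. Matinyan, G.K. Savvidy, N.G. Ter-Arutyunyan-Savvidy, Pis'ma Zh. Eksp. Teor. Fiz. {\bf 34} (1981) 613.
\bibitem{Toda} M. Toda, Phys. Lett. A {\bf 48} (1974) 335.
\bibitem{Sal} L. Salasnich, Instability and chaos in spatially homogeneous field theories, arXiv:math-ph/9902003.
\bibitem{BBG} G. Benettin, R. Brambilla, L. Galgani, Physica A {\bf 87} (1977) 381.
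\bibitem{Ziglin} S.L. Ziglin, Funct. Anal. Appl. {\bf 17} (1983) 6.
\bibitem{JL} L. Jim\'enez-Lara, J. Llibre, J. Math. Phys. {\bf 52} (2011) 032901.
\bibitem{dPS} N.V. de Paulo, P.A.S. Salom\~ao, On the multiplicity of periodic orbits and homoclinics near critical energy levels of Hamiltonian systems in $\mathbb R^4$, arXiv:1712.04720.
\bibitem{Leut} H. Leutwyler, Nucl. Phys. B {\bf 179} (1981) 129.
\bibitem{EKN} G.V. Efimov, A.C. Kalloniatis, S.N. Nedelko, Phys. Rev. D {\bf 59} (1999) 014026.
\bibitem{KP1} V.I. Kuvshinov, V.A. Piatrou, Nonlin. Phenom. Complex Syst. {\bf 8} (2005) 200, arXiv:nlin/0511060.
\bibitem{KP2} V.I. Kuvshinov, V.A. Piatrou, Stability of Yang-Mills fields system in the homogeneous (anti-)self-dual background field, arXiv:0710.5691.
\bibitem{Bangert} V. Bangert, Mather sets for twist maps and geodesics on tori, Dynamics Reported {\bf 1} (1988) 1.
\bibitem{Mather} J.N. Mather, Variational construction of orbits of twist diffeomorphisms, J. Amer. Math. Soc. {\bf 4} (1991) 207.
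\bibitem{MF} J.N. Mather, G. Forni, Action minimizing orbits in Hamiltonian systems, Lecture Notes in Math. {\bf 1589} (1994) 92.
\bibitem{Angenent} S.B. Angenent, A remark on the topological entropy and invariant circles of an area preserving twistmap, in {\it Twist Mappings and Their Applications}, Springer, 1992.
\bibitem{AMS} M.-C. Arnaud, J.E. Massetti, A. Sorrentino, On the fragility of periodic tori for families of symplectic twist maps, arXiv:2202.00313.
\bibitem{TW} H. Tavares, T. Weth, Existence and symmetry results for competing variational systems, NoDEA {\bf 20} (2013) 715.
\bibitem{LL} E.H. Lieb, M. Loss, {\it Analysis}, 2nd ed., AMS, 2001.
\bibitem{BW} K. Burns, H. Weiss, A geometric criterion for positive topological entropy, Commun. Math. Phys. {\bf 172} (1995) 95.
\bibitem{Katok} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, Publ. Math. IH\'ES {\bf 51} (1980) 137.
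\end{thebibliography}

\end{document}
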